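\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ker}{Ker}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt \vrule height .3pt width 5pt depth 0pt}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[An elementary proof of anisotropic rectifiability]{An elementary proof of the rectifiability of varifolds with locally bounded anisotropic first variation}
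\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Philippis, De Rosa and Ghiraldin which identifies the atomic condition as the criterion for an anisotropic version of Allard's rectifiability theorem. The proof uses no singular integrals, no compactness argument, and neither Preiss's rectifiability criterion nor the Besicovitch--Federer projection theorem. They are all replaced by one inequality between Gaussian averages, which follows from the maximum principle for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Allard \cite{Allard}, a $d$-varifold with locally bounded first variation is rectifiable on the set where its $d$-dimensional density is positive. De Philippis, De Rosa and Ghiraldin \cite{DDG} determined when this remains true if the area is replaced by an anisotropic energy. The purpose of this note is to prove their result by elementary means.

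Let $\Omega\subset\R^n$ be open and nonempty, let $G(n,d)$ be the Grassmannian of $d$-planes in $\R^n$, and let $F\in C^1(\Omega\times G(n,d))$ be positive. The first variation of the energy $\int F\,dV$ at a $d$-varifold $V$, in the direction $g\in C^1_c(\Omega,\R^n)$, has the form
\begin{equation}\label{eq:var}
\delta_FV(g)=\int\Big[\langle d_xF(x,T),g(x)\rangle+B_F(x,T):Dg(x)\Big]\,dV(x,T),
\end{equation}
where the $n\times n$ matrix $B_F(x,T)$ is recalled in Section~\ref{s:notation}. The relevant condition on $F$, introduced in \cite{DDG}, concerns the averages of this matrix.

\begin{definition}\label{def:AC}
For $x\in\Omega$ and a probability measure $\nu$ on $G(n,d)$, put
\[
A_x(\nu):=\int_{G(n,d)}B_F(x,T)\,d\nu(T).
\]
The \emph{atomic condition} $(AC)$ holds at $x$ if $\dim\Ker A_x(\nu)\le n-d$ for every $\nu$, with equality only when $\nu$ is a Dirac mass.
\end{definition}

Write $V_*$ and $V^*$ for the restrictions of $V$ to the points of $\Omega$ at which its weight has positive lower, respectively upper, $d$-dimensional density.

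\begin{theorem}\label{thm:main}
Let $F\in C^1(\Omega\times G(n,d))$ be positive, and let $\mathcal V_F(\Omega)$ be the class of $d$-varifolds $V$ in $\Omega$ for which $\delta_FV$ is a Radon measure.
\begin{itemize}
\item[(i)] If $(AC)$ holds at every point of $\Omega$ and $V\in\mathcal V_F(\Omega)$, then $V^*$ is $d$-rectifiable, and hence so is $V_*$.
\item[(ii)] If $F$ does not depend on $x$, then $(AC)$ holds if and only if $V_*$ is $d$-rectifiable for every $V\in\mathcal V_F(\Omega)$.
\end{itemize}
\end{theorem}

The assertions about $V_*$ are \cite[Theorem 1.2]{DDG}. The extension to $V^*$ is due to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}, and our argument gives it at no extra cost.

\medskip

The proofs in \cite{DDG} (see also \cite{DeRosa}) and in \cite{ADHR} both have an analytic half and a geometric half. The analytic half blows up the varifold, projects it on a $d$-plane, and shows that the projections converge strongly. It follows Allard's strong constancy lemma \cite{Allard86} and the work of De Philippis and Rindler \cite{DR}, and it needs the weak $L^1$ estimate for singular integrals. The geometric half invokes a deep rectifiability theorem: a criterion of Preiss \cite[Theorem 5.3]{Preiss} in \cite{DDG}, and the Besicovitch--Federer projection theorem in \cite{ADHR}. Here both halves are proved directly. Beyond basic measure theory and the heat equation, we use only the differentiation theorem for Radon measures and the existence of tangent planes to a measure already known to be rectifiable.

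\medskip

Let us outline the argument. Denote by $P_r$ the Gaussian average at scale $r$. In Lemma~\ref{l:gauss} we show that a positive measure $u$ on $\R^d$ with $Du=\Div X+f$ satisfies
\begin{equation}\label{eq:gauss}
P_ru\cdot P_r\one_{\R^d\setminus\spt u}\le C_d\,P_r\big(|X|+r|f|\big)
\end{equation}
at every point and every scale. In words, where $X$ and $rf$ are small compared with $u$, the support of $u$ fills almost all the available space. We apply this to projections of pieces of the varifold on a coordinate $d$-plane, and draw two conclusions. First, a piece of positive mass cannot project onto a null set. Second, two substantial pieces lying over the same disc, at well separated heights, must have overlapping projections. So if the projection is injective on a set, that set cannot be steep, and it is covered by Lipschitz graphs. The density hypothesis serves only to make almost every fiber of the projection finite, which reduces the theorem to the injective case.

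Several ingredients have precedents. Projecting the first variation identity on a $d$-plane is the idea of \cite{Allard86,DDG}, and the example proving necessity is the one in \cite{DDG}. Bate and Weigt \cite{BW} use a quantitative form of \cite{DR} to prove rectifiability in metric spaces. The proof of \eqref{eq:gauss} is a simple instance of Burkholder's method \cite{Burk}, run along the heat flow as in \cite{BM,VN}. Compactly supported perturbations of a convex function of linear growth are used by Arroyo-Rabasa and Aussedat \cite{AA}, together with a weak $L^1$ estimate, to reprove \cite{DR} for constant rank operators. The heat flow is applied to measures under a differential constraint by Gennaioli and Rindler \cite{GR}, and to varifolds in \cite{DGPR}, where rectifiability is an input taken from \cite{ADHR}. Finally, the telescoping of medians in Lemma~\ref{l:graph} is a variant of Campanato's classical argument, and the passage from fibers to Lipschitz graphs is in the spirit of the slicing criterion for currents in \cite{AK}.

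\section{Notations and preliminary results}\label{s:notation}

For matrices we write $A^*$ for the transpose, $A:B=\sum_{ij}A_{ij}B_{ij}$ and $|A|^2=A:A$. Our conventions are $(Dg)_{ij}=\partial_jg_i$, $(\Div X)_i=\sum_j\partial_jX_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$, so that $A:(a\otimes b)=\langle a,Ab\rangle$. A ball is \emph{rational} if its center and radius are rational.

\subsection{Measures and rectifiable sets}
The restriction, total variation and push-forward of a measure $\mu$ are denoted by $\mu\res E$, $|\mu|$ and $\Pi_\#\mu$. If $\mu\ge0$, then $\Theta^d_*(x,\mu)$ and $\Theta^{d*}(x,\mu)$ are the lower and upper limits of $\mu(B_r(x))/(\omega_dr^d)$ as $r\to0$, where $\omega_d$ is the volume of the unit ball of $\R^d$. When they agree we write $\Theta^d(x,\mu)$.

We use the differentiation theorem in the following form \cite[Theorem 2.22 and Corollary 2.23]{AFP}. If $\rho,\mu$ are positive Radon measures, then for $\mu$-a.e.\ $x$ the ratio $\rho(B_r(x))/\mu(B_r(x))$ has a finite limit, equal to the density of the absolutely continuous part of $\rho$. Moreover $\mu$-a.e.\ point is a Lebesgue point of any given function in $L^1_{\rm loc}(\mu)$.

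For a finite measure or a bounded function $\rho$ on $\R^d$ we set
\[
P_r\rho:=\gamma_r*\rho,\qquad \gamma_r(z):=r^{-d}e^{-\pi|z|^2/r^2},\qquad\gamma:=\gamma_1 .
\]
Thus $\int\gamma_r=1$, and $P_r$ is the heat semigroup $e^{t\Delta}$ at time $t=r^2/4\pi$. If $\rho$ is a finite positive measure, then $P_r\rho(z)=r^{-d}\int_0^\infty\rho(B_{rs}(z))\,2\pi se^{-\pi s^2}ds$. The differentiation theorem and dominated convergence therefore give
\begin{equation}\label{eq:limit}
\lim_{r\to0}P_r\rho(z)=\Theta^d(z,\rho)<\infty\qquad\text{for $\LL^d$-a.e.\ $z$.}
\end{equation}
From $|z-y|^2\le2|z'-y|^2+2|z-z'|^2$ we also get, with $\kappa:=2^{-d}e^{-2\pi}$,
\begin{equation}\label{eq:compare}
P_r\rho(z)\ge\kappa\,P_{r/2}\rho(z')\qquad\text{whenever }|z-z'|\le r.
\end{equation}

A Borel set $K\subset\R^n$ is \emph{$d$-rectifiable} if $\HH^d$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^d$ or, equivalently, by countably many $d$-dimensional $C^1$ submanifolds. If $K$ is such a set, $\theta>0$, and $\theta\HH^d\res K$ is a Radon measure, then for $\HH^d$-a.e.\ $x\in K$ the approximate tangent plane $T_xK\in G(n,d)$ exists and
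\begin{equation}\label{eq:tangent}
\lim_{r\to0}\frac1{r^d}\int_K\zeta\Big(\frac{y-x}r\Big)\theta(y)\,d\HH^d(y)=\theta(x)\int_{T_xK}\zeta\,d\HH^d\qquad\text{for all }\zeta\in C_c(\R^n);
\end{equation}
see \cite[Section 11]{Simon}.

\subsection{Varifolds and integrands}
A \emph{$d$-varifold} in $\Omega$ is a positive Radon measure $V$ on $\Omega\times G(n,d)$. Its \emph{weight} $\|V\|$ is its projection on $\Omega$, and it disintegrates as $V=\|V\|\otimes\nu_x$ with a Borel family of probability measures $\nu_x$ on $G(n,d)$. It is \emph{$d$-rectifiable} if $V=\theta\HH^d\res K\otimes\delta_{T_xK}$ with $K$ and $\theta$ as above.

For an invertible matrix $L$, let $J_T(L)$ be the Jacobian of $L|_T$. The energy of the image of $V$ under a diffeomorphism $\varphi$ is
\[
\int F\big(\varphi(x),D\varphi(x)(T)\big)\,J_T(D\varphi(x))\,dV(x,T).
\]
Take $\varphi(x)=x+tg(x)$ and differentiate the integrand at $t=0$. The result is \eqref{eq:var}, where $B_F(x,T)$ is the gradient at $L=\Id$ of the function $L\mapsto F(x,L(T))J_T(L)$. In particular $B_F$ is continuous. If $e\perp T$, then $\Id+t\,a\otimes e$ is the identity on $T$, so $\langle a,B_F(x,T)e\rangle=0$ for every $a\in\R^n$. This gives the only algebraic property of $B_F$ that we need:
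\begin{equation}\label{eq:kernel}
T^\perp\subset\Ker B_F(x,T).
\end{equation}

\section{Intermediate lemmata}\label{s:lemmata}

We begin with the inequality announced in the introduction.

\begin{lemma}\label{l:gauss}
Let $u\ge0$, $X$ and $f$ be compactly supported finite measures on $\R^d$, with values in $\R$, $\R^{d\times d}$ and $\R^d$ respectively, such that $Du=\Div X+f$. Then \eqref{eq:gauss} holds on all of $\R^d$ for every $r>0$, with $C_d$ depending only on $d$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reductions.} By translation and scaling it suffices to treat the point $0$ and the scale $r=1$. We may assume that $u,X,f\in C_c^\infty$. Indeed, mollification preserves the equation, the Gaussian averages of the mollifications of $u$, $|X|$ and $|f|$ converge, and the mollifications of $u$ eventually vanish at each point outside $\spt u$. By homogeneity we may also assume $\int u\gamma=1$.

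We absorb $f$ into the divergence by setting
\[
Y_0(z):=X(z)+\Big(\int_0^{z_1}f(s,z_2,\dots,z_d)\,ds\Big)\otimes e_1,\qquad Y:=Y_0-\int Y_0\gamma .
\]
The field $Y$ is bounded, together with all its derivatives. By Fubini's theorem and the bound $\int_{|s|}^\infty e^{-\pi t^2}dt\le e^{-\pi s^2}$, it satisfies
\[
Du=\Div Y,\qquad\int Y\gamma=0,\qquad\int|Y|\gamma\le2\int(|X|+|f|)\gamma .
\]
It remains to find $\Lambda=\Lambda(d)$ such that
\begin{equation}\label{eq:goal}
\int_{\{u=0\}}\gamma\le\Lambda\int|Y|\gamma .
\end{equation}

\smallskip
\noindent\emph{Step 2: A subsolution of the heat equation.} Fix a smooth function $\psi:\R\times\R^{d\times d}\to[0,1]$ with $\psi(1,0)=1$, compactly supported in the open unit ball centered at $(1,0)$. Define
\[
\Phi(a,Z):=\psi(a,Z)+\Lambda\big(\sqrt{1+|Z|^2}-1\big),\qquad\Lambda:=3(d+1)\sup|D^2\psi| .
\]
Let $w=(a,Z):=e^{t\Delta}(u,Y)$. The equation $Da=\Div Z$ holds for all $t$. Hence $|Da|^2\le d|DZ|^2$, and so $|Dw|^2\le(d+1)|DZ|^2$. We claim that
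\[
(\Delta-\partial_t)\Phi(w)=\sum_{k=1}^dD^2\Phi(w)[\partial_kw,\partial_kw]\ge0 .
\]
Where $|Z|\ge1$, only the second term of $\Phi$ contributes, and it is convex. Where $|Z|<1$, the Hessian of $\sqrt{1+|Z|^2}$ is at least $2^{-3/2}>1/3$ times the identity, so the sum is at least $\frac\Lambda3|DZ|^2-\sup|D^2\psi|\,|Dw|^2\ge0$.

Thus $\Phi(w)$ is a bounded subsolution, and the maximum principle gives $\Phi(w)\le e^{t\Delta}[\Phi(u,Y)]$. We evaluate this at $z=0$ and $t=1/4\pi$, where $w=(\int u\gamma,\int Y\gamma)=(1,0)$. Since $\psi\le1$ and $\psi(0,\cdot)=0$, we obtain
\[
1=\Phi(1,0)\le\int\Phi(u,Y)\gamma\le\int_{\{u\ne0\}}\gamma+\Lambda\int|Y|\gamma ,
\]
which is \eqref{eq:goal}.
\end{proof}

For the rest of this section, $\mu$ is a positive Radon measure on $\Omega$ and $A:\Omega\to\R^{n\times n}$ is a locally bounded Borel map such that
\begin{equation}\label{eq:hyp}
\Div(A\mu)\text{ is a Radon measure on }\Omega .
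\end{equation}
We fix a projection $\Pi:\R^n\to\R^d$ onto $d$ of the coordinates, and consider the Borel set where the corresponding $d$ columns of $A$ are linearly independent:
\[
\Omega_\Pi:=\{x\in\Omega:\ A(x)\Pi^*\text{ is injective}\}.
\]
The next lemma transfers \eqref{eq:gauss} to projections of pieces of $\mu$.

\begin{lemma}\label{l:project}
Let $E\subset\Omega_\Pi$ be compact and let $\e>0$. There exist $\tau>0$ and finite positive measures $\alpha,\beta$ on $\R^d$, with $\alpha(\R^d)\le\e$, having the following property. If $r>0$ and $\phi:\R^n\to[0,1]$ is smooth with $|D\phi|\le\tau/r$, then $u_\phi:=\Pi_\#(\phi\,\mu\res E)$ satisfies
\begin{equation}\label{eq:key}
P_ru_\phi\cdot P_r\one_{\R^d\setminus\spt u_\phi}\le P_r(\alpha+r\beta)\qquad\text{on }\R^d .
\end{equation}
\end{lemma}

\begin{proof}
On $E$ the matrix $A\Pi^*$ has a Borel left inverse $R$. Take $k$ large, and approximate $R\one_{E\cap\{|R|\le k\}}$ in $L^1(|A|\mu)$ by a field $L\in C^\infty_c(\Omega,\R^{d\times n})$. In this way we can make $M:=LA$ satisfy
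\[
C_d\int|\one_E\Id-M\Pi^*|\,d\mu<\e .
\]
By \eqref{eq:hyp} and the Leibniz rule, $\sigma:=\Div(M\mu)$ is a compactly supported finite measure. Set
\[
\alpha:=C_d\,\Pi_\#\Big(\big(|\one_E\Id-M\Pi^*|+\tau|M|\big)\mu\Big),\qquad\beta:=C_d\,\Pi_\#|\sigma| ,
\]
with $\tau>0$ so small that $\alpha(\R^d)\le\e$. Testing $\Div(M\mu)=\sigma$ with the fields $\phi\,(\xi\circ\Pi)$, for $\xi\in C_c^\infty(\R^d,\R^d)$, we find
\[
\Div\Pi_\#(\phi\,M\Pi^*\mu)=\Pi_\#\big(\phi\,\sigma+(MD\phi)\mu\big)=:f .
\]
Therefore $Du_\phi=\Div(u_\phi\Id)=\Div X+f$, where $X:=\Pi_\#\big(\phi\,(\one_E\Id-M\Pi^*)\mu\big)$. Since $C_d(|X|+r|f|)\le\alpha+r\beta$, Lemma~\ref{l:gauss} gives \eqref{eq:key}.
\end{proof}

Absolute continuity follows by integrating \eqref{eq:key}.

\begin{lemma}\label{l:ac}
If $N\subset\R^d$ is a Borel set with $\LL^d(N)=0$, then $\mu(\Omega_\Pi\cap\Pi^{-1}(N))=0$.
\end{lemma}

\begin{proof}
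Let $E\subset\Omega_\Pi\cap\Pi^{-1}(N)$ be compact, and apply Lemma~\ref{l:project} with $\phi\equiv1$. The support of $u_\phi$ lies in the null set $\Pi(E)$, so \eqref{eq:key} reads $P_ru_\phi\le P_r(\alpha+r\beta)$. Integration over $\R^d$ gives $\mu(E)\le\e+r\beta(\R^d)$. Letting $r\to0$ and then $\e\to0$, we get $\mu(E)=0$. The lemma follows by inner regularity.
\end{proof}

The Lipschitz graphs come from applying \eqref{eq:key} to two cutoffs at once.

\begin{lemma}\label{l:graph}
Let $E\subset\Omega_\Pi$ be a compact set on which $\Pi$ is injective. Then $\mu$-almost all of $E$ is covered by countably many Lipschitz images of compact subsets of $\R^d$.
\end{lemma}

\begin{proof}
Let $h:\Pi(E)\to E$ be the inverse of $\Pi|_E$, which is continuous, and let $u:=\Pi_\#(\mu\res E)$. By Lemma~\ref{l:ac}, $u=\Theta^d(\cdot,u)\LL^d$.

\smallskip
\noindent\emph{Step 1: The good sets.} Given $\lambda,\e>0$, take $\tau,\alpha,\beta$ from Lemma~\ref{l:project}. For integers $k\ge1$ define the compact sets
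\[
S_k:=\Big\{z\in\Pi(E):\ P_ru(z)\ge\lambda\ \text{ and }\ P_r(\alpha+r\beta)(z)\le\frac{\kappa\lambda}8\ \text{ for all }0<r\le\frac1k\Big\}.
\]
By \eqref{eq:limit}, their union contains $\LL^d$-a.e.\ point at which $\Theta^d(\cdot,u)>\lambda$ and $\Theta^d(\cdot,\alpha)<\kappa\lambda/8$. The second condition fails on a set of Lebesgue measure at most $8\e/(\kappa\lambda)$. Hence, as $\lambda$ and $\e$ range over the positive rationals, the sets $S_k$ cover $u$-almost all of $\R^d$. It is thus enough to show that each component $h_i$ of $h$ is Lipschitz on each $S_k$.

\smallskip
\noindent\emph{Step 2: Medians move slowly.} For $z\in S_k$ and $0<r\le1/k$, let $m(z,r)$ be a median of $h_i$ with respect to the measure $\gamma_r(z-\cdot)\,u$. This measure has total mass $P_ru(z)\ge\lambda$, so it gives mass at least $\lambda/2$ to both $\{h_i\le m(z,r)\}$ and $\{h_i\ge m(z,r)\}$. We claim that
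\begin{equation}\label{eq:median}
|m(z,r)-m(z',r/2)|\le3r/\tau\qquad\text{if }z,z'\in S_k\text{ and }|z-z'|\le r\le1/k .
\end{equation}
Suppose not. Let $I_1$ and $I_2$ be the two disjoint closed half-lines with endpoints $m(z,r)$ and $m(z',r/2)$ respectively. Their distance exceeds $3r/\tau$. So there are smooth functions $\chi_1,\chi_2:\R\to[0,1]$ with disjoint supports such that $\chi_j=1$ on $I_j$ and $|\chi_j'|\le\tau/r$. Let
\[
u_j:=(\chi_j\circ h_i)\,u ,
\]
which is the measure $u_\phi$ of Lemma~\ref{l:project} for $\phi(x)=\chi_j(x_i)$. By the choice of the medians and by \eqref{eq:compare},
\[
P_ru_1(z)\ge\frac\lambda2\ge\frac{\kappa\lambda}2,\qquad P_ru_2(z)\ge\kappa\,P_{r/2}u_2(z')\ge\frac{\kappa\lambda}2 .
\]
Since $z\in S_k$, inequality \eqref{eq:key} now gives $P_r\one_{\spt u_j}(z)\ge3/4$ for $j=1,2$. But the two supports lie in the disjoint compact sets $h_i^{-1}(\spt\chi_j)$, so these two numbers add up to at most $1$. This contradiction proves \eqref{eq:median}.

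\smallskip
\noindent\emph{Step 3: Conclusion.} Let $z\in S_k$ and $\eta>0$. By continuity, the set $\{|h_i-h_i(z)|\ge\eta\}$ misses a neighborhood of $z$. Its mass for $\gamma_r(z-\cdot)\,u$ is therefore less than $\lambda/2$ when $r$ is small. This shows that $m(z,r)\to h_i(z)$ as $r\to0$. Summing \eqref{eq:median} with $z'=z$ over the radii $r,r/2,r/4,\dots$, we get $|m(z,r)-h_i(z)|\le6r/\tau$. Finally, if $z,z'\in S_k$ and $0<r:=|z-z'|\le1/k$, we pass through $m(z,r)$ and $m(z',r/2)$ to obtain
\[
|h_i(z)-h_i(z')|\le\frac{6r}\tau+\frac{3r}\tau+\frac{3r}\tau=\frac{12}\tau|z-z'| .
\]
As $h_i$ is bounded, it is Lipschitz on $S_k$.
\end{proof}

The last lemma is the only place where the density hypothesis is used.

\begin{lemma}\label{l:inject}
Up to a $\mu$-null set, $\Omega_\Pi\cap\{\Theta^{d*}(\cdot,\mu)>0\}$ is a countable union of compact sets on each of which $\Pi$ is injective.
\end{lemma}

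\begin{proof}
By inner regularity it suffices to decompose a compact set $Q\subset\Omega_\Pi$ on which $\Theta^{d*}(\cdot,\mu)\ge\lambda$ for some $\lambda>0$. Fix an open set $U_0$ with $Q\subset U_0\subset\subset\Omega$. For $\LL^d$-a.e.\ $z$, the densities
\[
\vartheta_U(z):=\Theta^d\big(z,\Pi_\#(\mu\res U)\big)
\]
exist and are finite for $U=U_0$ and for all open rational balls $U\subset U_0$. Fix such a $z$. If $U$ contains a point $x\in Q\cap\Pi^{-1}(z)$, then $\vartheta_U(z)\ge\lambda$, because $B_r(x)\subset U\cap\Pi^{-1}(B_r(z))$ for small $r$. Enclosing distinct points in disjoint balls, we see that $Q\cap\Pi^{-1}(z)$ has at most $\vartheta_{U_0}(z)/\lambda$ elements.

By Lemma~\ref{l:ac}, $\mu$-a.e.\ point of $Q$ thus lies in a finite fiber of $\Pi|_Q$. Such a point belongs, for some closed rational ball $B$, to the set
\[
Q_B:=\big\{x\in Q\cap B:\ \Pi y\ne\Pi x\text{ for all }y\in Q\cap B\text{ with }y\ne x\big\}.
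\]
The map $\Pi$ is injective on $Q_B$. The set $Q_B$ is Borel, since its complement in $Q\cap B$ is a projection of the $\sigma$-compact set $\{(x,y)\in(Q\cap B)^2:\Pi x=\Pi y,\ x\ne y\}$. We conclude by exhausting each $Q_B$ with compact subsets, up to a $\mu$-null set.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Sufficiency.} Assume $(AC)$ at every point, and let $V\in\mathcal V_F(\Omega)$. Write $V=\mu\otimes\nu_x$ with $\mu=\|V\|$, and put $A(x):=A_x(\nu_x)$. By \eqref{eq:var},
\[
\int A:Dg\,d\mu=\delta_FV(g)-\int\langle d_xF,g\rangle\,dV\qquad\text{for all }g\in C^1_c(\Omega,\R^n),
\]
so \eqref{eq:hyp} holds. By $(AC)$ the matrix $A(x)$ has rank at least $d$, so the finitely many sets $\Omega_\Pi$ cover $\Omega$.

Projections map $\HH^d$-null sets to $\LL^d$-null sets, so Lemma~\ref{l:ac} gives $\mu\ll\HH^d$. By Lemmata~\ref{l:inject} and~\ref{l:graph}, $\mu$-almost all of $\Sigma:=\{\Theta^{d*}(\cdot,\mu)>0\}$ is covered by countably many Lipschitz images of compact subsets of $\R^d$. The Radon--Nikodym theorem then yields
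\[
\|V^*\|=\mu\res\Sigma=\theta\,\HH^d\res K
\]
for a $d$-rectifiable set $K\subset\Sigma$ and a Borel function $\theta>0$.

It remains to identify $\nu_x$. For $\mu$-a.e.\ $x\in K$, formula \eqref{eq:tangent} holds, $x$ is a Lebesgue point of $A$ and of $\one_\Sigma$ with respect to $\mu$, and $|\Div(A\mu)|(B_r(x))=O(\mu(B_r(x)))$ as $r\to0$. At such a point $\mu(B_r(x))=O(r^d)$. For $g\in C_c^\infty(\R^n,\R^n)$ and $g_r(y):=g((y-x)/r)$ we therefore have
\[
\theta(x)\int_{T_xK}A(x):Dg\,d\HH^d=\lim_{r\to0}r^{1-d}\int A:Dg_r\,d\mu=\lim_{r\to0}r^{1-d}\,O(r^d)=0 .
\]
Choose $g(y)=\zeta(y)\langle y,e\rangle a$, where $e\perp T_xK$, $a\in\R^n$, and $\zeta\in C_c^\infty(\R^n)$ has nonzero integral on $T_xK$. On $T_xK$ we have $Dg=\zeta\,a\otimes e$, so $\langle a,A(x)e\rangle=0$. Hence $(T_xK)^\perp\subset\Ker A(x)$.

By $(AC)$, this inclusion is an equality and $\nu_x=\delta_T$ for some $T\in G(n,d)$. Then \eqref{eq:kernel} gives $T^\perp\subset\Ker A(x)=(T_xK)^\perp$, that is, $T=T_xK$. So $V^*$ is $d$-rectifiable, and so is its restriction $V_*$. This proves (i) and one implication in (ii).

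\medskip
\noindent\emph{Step 2: Necessity.} We reproduce the example of \cite{DDG}. Suppose that $F$ does not depend on $x$ and violates $(AC)$. After a translation, $0\in\Omega$. There is a probability measure $\nu$ on $G(n,d)$ such that, with
\[
A:=\int B_F(T)\,d\nu(T),\qquad W:=(\Ker A)^\perp,\qquad k:=\dim W,
\]
either $k<d$, or $k=d$ and $\nu$ is not a Dirac mass. Let $V:=\HH^k\res(W\cap\Omega)\otimes\nu$, and let $v_1,\dots,v_k$ be an orthonormal basis of $W$. Since $A$ vanishes on $W^\perp$,
\[
\delta_FV(g)=\int_WA:Dg\,d\HH^k=\sum_{j=1}^k\int_W\partial_{v_j}\langle Av_j,g\rangle\,d\HH^k=0
\]
for every $g\in C^1_c(\Omega,\R^n)$. Thus $V\in\mathcal V_F(\Omega)$. As $k\le d$, the lower $d$-density of $\|V\|$ is at least $1$ on $W\cap\Omega$, so $V_*=V$. However, $V$ is not $d$-rectifiable: if $k<d$ its weight is nonzero and concentrated on an $\HH^d$-null set, and if $k=d$ the measure $\nu$ is not a Dirac mass.
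\end{proof}

\end{document}
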